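\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bord}{\mathrm{Bord}^{\mathrm{Eul}}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\VR}{\mathcal{VR}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ic}{\mathcal{I}}
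\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{center}
{\LARGE Non-spherical string-net models, $r$-spin structures\\[.3em]
and three-dimensional TQFT}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $\Zb_r$-graded vector spaces with a suitable pivotal structure, Runkel identified the string-net space of a surface with the span of its $r$-spin structures. Here this theorem is extended to all pivotal fusion categories and all genera: changing the pivotal structure twists the mapping class group representation by $r$-spin structures, and every non-spherical representation is obtained from a spherical category by such a twist and by taking invariants.

Furthermore, the string-net spaces of every pivotal fusion category are shown to be the state spaces of a three-dimensional topological quantum field theory. The theory is a state sum on bordisms with Euler structure. It yields invariants of closed three-manifolds with $\mathrm{Spin}^c$-structure, and these compute the characters of the string-net representations.
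\end{abstract}

\tableofcontents

\section{Introduction}

From a pivotal fusion category $\Cc$ and a closed oriented surface $\Sigma$, the string-net construction \cite{LW,Ki1} produces a representation $\SN(\Sigma,\Cc)$ of the mapping class group $\MCG(\Sigma)$. If $\Cc$ is spherical, these representations belong to the Turaev-Viro TQFT \cite{Ki1,Bt}. The non-spherical case was taken up by Runkel \cite{Ru}, who found in particular the following two effects.
\begin{enumerate}
\item Let $\Cc_r$ be the category of $\Zb_r$-graded vector spaces, with the pivotal structure given by a primitive $r$'th root of unity. Then $\SN(\Sigma,\Cc_r)$ is isomorphic to the permutation representation $\VR^r(\Sigma)$ on the set of $r$-spin structures \cite[Thm.\,6.1]{Ru}.
\item If $\Cc$ is not spherical, then $\SN(S^2,\Cc)=0$, while $\SN(T^2,\Cc)\neq 0$. As one can cut a ball out of the cylinder over $T^2$, no oriented three-dimensional TQFT has these state spaces.
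\end{enumerate}
In this paper we generalise the first result to arbitrary $\Cc$, and we show that the obstruction in the second disappears once bordisms carry a suitable extra structure.

\medskip

Any two pivotal structures on a fusion category differ by a {\em character} $\chi$, that is, by a monoidal automorphism of the identity functor. Write $\Cc^\chi$ for $\Cc$ with its pivotal structure multiplied by $\chi$. For a $0$-chain $q$ on $\Sigma$ there is a variant $\SN(\Sigma,\Cc;\chi^q)$ of the string-net space in which an edge picks up a power of $\chi$ when it crosses a point of $q$. We call $q$ a background charge. The first main result is (Theorem~\ref{thm:spin}):

\begin{theorem}\label{thm:intro-spin}
Let $\Cc$ be a pivotal fusion category, $\chi$ a character with $\chi^r=1$, and $p$ a point on a closed connected surface $\Sigma$ of genus $g$. As representations of $\MCG(\Sigma)$,
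\be
\SN(\Sigma,\Cc^\chi)\;\cong\;
\Big(\SN(\Sigma,\Cc;\chi^{(2g-2)p})\otimes\VR^r(\Sigma-p)\Big)^{H^1(\Sigma;\Zb_r)} .
\ee
If $r$ divides $2g-2$, the right hand side is $\big(\SN(\Sigma,\Cc)\otimes\VR^r(\Sigma)\big)^{H^1(\Sigma;\Zb_r)}$.
\end{theorem}

This expresses the representations of every pivotal fusion category through those of a spherical one, even if the category itself should admit no spherical structure (Corollary~\ref{cor:spherical}). For the representations of a finite group $G$, with any pivotal structure, one obtains a permutation representation on $G$-bundles over the unit tangent bundle of $\Sigma$ (Proposition~\ref{prop:RepG}). Runkel's theorem is the case $G=\Zb_r$.

\medskip

The second main result concerns three dimensions. The ratio $\lambda=\dim_l/\dim_r$ of the quantum dimensions of simple objects is a character of $\Cc$. Let $\Bord$ be the category whose objects are closed oriented surfaces with background charge, and whose morphisms are bordisms with an Euler structure. If all charges are zero, an Euler structure is a nowhere vanishing vector field which enters through the incoming and leaves through the outgoing boundary, up to homotopy outside of finitely many balls \cite{Tu1}. On a closed three-manifold it is the same as a $\mathrm{Spin}^c$-structure \cite{Tu2}. We show (Theorem~\ref{thm:tqft}):

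\begin{theorem}\label{thm:intro-tqft}
For every pivotal fusion category $\Cc$ there is a symmetric monoidal functor $Z_\Cc:\Bord\to\Vect$ with $Z_\Cc(\Sigma,q)=\SN(\Sigma,\Cc;\lambda^q)$, under which mapping cylinders act by push-forward of graphs. In particular, $Z_\Cc(\Sigma,0)=\SN(\Sigma,\Cc)$ as a representation of $\MCG(\Sigma)$.
\end{theorem}

For spherical $\Cc$ this is the Turaev-Viro TQFT, and in all other cases it does depend on the Euler structure (Proposition~\ref{prop:sharp}). The trace of a mapping class on $\SN(\Sigma,\Cc)$ is the invariant of its mapping torus (Corollary~\ref{cor:trace}). Runkel's count of $r$-spin structures also has a three-dimensional version: on a closed connected manifold with a vector field, $r\cdot Z_{\Cc_r}$ is the number of $r$-spin structures on the normal plane field (Corollary~\ref{cor:Cr}).

\medskip

These results are related to earlier work as follows.

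M\"uller, Schweigert, Woike and Yang \cite{MSWY}, building on \cite{MW}, identify the string-net modular functor of any pivotal finite tensor category with a modular functor built from its Drinfeld centre. This describes $\SN(\Sigma,\Cc)$ as a Hom-space which involves the $(g-1)$'th power of the distinguished invertible object. Ha\"ioun, Stewart and Sytilidis \cite{HSS} treat twisted pivotal structures and discuss the vanishing on $S^2$ as an obstruction to an oriented three-dimensional theory. Both papers allow non-semisimple input, which we do not, and both construct two-dimensional theories.

Douglas, Schommer-Pries and Snyder \cite{DSS} obtain framed local field theories from fusion categories and describe an expected relation between pivotal structures and theories on combed manifolds. Freed, Scheimbauer and Teleman \cite{FST} establish Spin- and SO-invariance properties of such local theories. These field theories are obtained through the cobordism hypothesis. Theorem~\ref{thm:intro-tqft} realises the expectation of \cite{DSS} in dimensions two and three by a direct construction and determines the state spaces. We do not extend $Z_\Cc$ to lower dimensions or compare it with the local theories. To my knowledge, neither the state sum nor the extension of non-spherical string-nets to three dimensions has appeared before.

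Several ingredients are borrowed. The use of winding numbers in Theorem~\ref{thm:intro-spin} is modelled on Barrett's use of spin structures to change a sign in the Kauffman bracket \cite{Ba}. Gradings and twists of skein modules similar to our charges appear in \cite{Jo}, and mapping class group actions from groups with a central element occur in \cite{MV}. The state sum modifies that of \cite{TV,BW} in the cellular form given in \cite{BK}. The idea of cancelling an ambiguity by an Euler chain is Turaev's, from the theory of Reidemeister torsion \cite{Tu1}. It was applied to Kuperberg's Hopf algebra invariants in \cite{LN}.

\medskip

Section~\ref{sec:pivotal} fixes conventions, and Section~\ref{sec:stringnet} introduces background charges. Theorem~\ref{thm:intro-spin} is proved in Section~\ref{sec:spin} and applied to finite groups in Section~\ref{sec:RepG}. The TQFT is constructed in Section~\ref{sec:statesum} and evaluated on closed manifolds in Section~\ref{sec:closed}. The appendix contains the verification of the elementary moves.

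\medskip

\noindent{\bf Convention:} The ground field $\Bbbk$ is algebraically closed and has characteristic zero, and $\mu_r\subset\Bbbk^\times$ is the group of $r$'th roots of unity. Manifolds are oriented, and embeddings of squares and homeomorphisms preserve orientations. As all dimensions are at most three, we pass freely between the smooth and the piecewise linear setting.

\section{Pivotal fusion categories and their characters}\label{sec:pivotal}

Let $\Cc$ be a strict pivotal fusion category with pivotal structure $\delta$, and let $\Ic$ be a set of representatives of its simple objects. We use the graphical conventions of \cite[Sec.\,2]{Ru}. Diagrams are read upwards. Caps and cups traversed from right to left are the duality maps of the rigid structure. A cap traversed from left to right contains $\delta_X$, and such a cup contains $\delta_X^{-1}$. The trace $\tr_r$ closes a strand on its right. Thus a clockwise loop evaluates to $\dim_r(X)$, and an anti-clockwise loop to $\dim_l(X)=\dim_r(X^\vee)$. For simple $X$ these numbers are non-zero, and so is
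\be
\Dim(\Cc)=\sum_{X\in\Ic}\dim_l(X)\dim_r(X)\ ,
\ee
see \cite[Sec.\,2]{ENO}.

A {\em character} of $\Cc$ is a function $\chi:\Ic\to\Bbbk^\times$ such that $\chi(U)=\chi(X)\chi(Y)$ whenever $U$ is a summand of $X\otimes Y$. Its values form a finite multiplicatively closed set, so they are roots of unity. The pivotal structure of $\Cc^\chi$ is $\chi(X)\delta_X$ on a simple object $X$.

Consider a string diagram whose strands $e$ have simple labels $X_e$. Evaluating it in $\Cc^\chi$ instead of $\Cc$ multiplies its value by
\be\label{eq:change}
\prod_e\chi(X_e)^{-n(e)}\ ,
\ee
where $n(e)$ is the number of left-to-right cups minus the number of left-to-right caps on $e$. Equivalently, $n(e)$ counts with signs how often the tangent of $e$ turns anti-clockwise through the direction pointing to the right.

The next lemma is well known. The function in it is called the slope in \cite{GPV}.

\begin{lemma}
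The function $\lambda(X)=\dim_l(X)/\dim_r(X)$ is a character. It is trivial iff $\Cc$ is spherical, and the slope of $\Cc^\chi$ is $\lambda\chi^{-2}$.
\end{lemma}

\begin{proof}
Take an idempotent on $X\otimes Y$ with simple image $U$. Closing $Y$ on the right gives $a\,\id_X$, and closing $X$ on the left gives $b\,\id_Y$, for scalars $a,b$. Closing both strands in the three possible ways gives
\[
a\dim_r(X)=\dim_r(U)\ ,\quad b\dim_l(Y)=\dim_l(U)\ ,\quad a\dim_l(X)=b\dim_r(Y)\ .
\]
Hence $\lambda(U)=\lambda(X)\lambda(Y)$. The other claims follow from the definition of sphericality and from \eqref{eq:change}.
\end{proof}

\section{String-nets with background charge}\label{sec:stringnet}

A {\em coloured graph} $\Gamma$ on a surface has oriented edges $e$, labelled by objects $X_e$. Each vertex is a small coupon with all edges attached to its top side. It is labelled by a morphism from $\one$ to the product of the adjacent labels, where incoming edges contribute their duals. By semisimplicity we may, and will, use only simple edge labels and non-zero vertex labels.

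If $\Gamma$ meets the boundary of an embedded square $Q$ only in the top side, then $\Gamma\cap Q$ evaluates to a morphism $\langle\Gamma\rangle_Q$. The string-net space is the span of all coloured graphs, divided by the combinations $\sum a_i\Gamma_i$ in which the $\Gamma_i$ agree outside the interior of some $Q$ and $\sum a_i\langle\Gamma_i\rangle_Q=0$, see \cite[Sec.\,3]{Ru}. Graphs, squares and chains will always be taken in general position. In particular, graphs may be required to avoid a given finite set of points, which does not change the resulting spaces.

For a character $\chi$ and a $1$-chain $\gamma$ set
\be
\chi_\Gamma(\gamma)=\prod_{\text{crossings of $\gamma$ with edges $e$}}\chi(X_e)^{\pm1}\ ,
\ee
with exponent $+1$ if $\gamma$ passes from the left of $e$ to its right. As vertex labels are non-zero, a small loop around a vertex has value $1$. Hence $\chi_\Gamma(\gamma)$ does not change if a boundary is added to $\gamma$.

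For a graph on $S^2$ and a point $x\notin\Gamma$, let $\langle\Gamma\rangle_x\in\Bbbk$ be the evaluation of $\Gamma$ in the plane $S^2-x$.

\begin{lemma}\label{lem:sphere}
If $\gamma$ is a path from $x$ to $y$, then $\langle\Gamma\rangle_y=\lambda_\Gamma(\gamma)\,\langle\Gamma\rangle_x$.
\end{lemma}

\begin{proof}
It suffices to take $x$ just to the left and $y$ just to the right of an edge with label $X$. The part of $\Gamma$ outside a small disc containing $x$ and $y$ evaluates to $a\,\id_X$ for a scalar $a$. Then $\langle\Gamma\rangle_x=a\dim_r(X)$ and $\langle\Gamma\rangle_y=a\dim_l(X)$.
\end{proof}

Now let $\Sigma$ be closed and let $q$ be an integral $0$-chain on $\Sigma$. Given a square $Q$, choose a $1$-chain $\eta$ in $Q$ which carries the charges to the boundary, in the sense that $q|_Q+\partial\eta$ is supported on $\partial Q$. Put
\be
\langle\Gamma\rangle_{Q,q}=\chi_\Gamma(\eta)\,\langle\Gamma\rangle_Q\ .
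\ee

\begin{definition}
A combination $\sum a_i\Gamma_i$ is a {\em null graph in $Q$} if the $\Gamma_i$ agree outside the interior of $Q$ and $\sum a_i\langle\Gamma_i\rangle_{Q,q}=0$. The space $\SN(\Sigma,\Cc;\chi^q)$ is the span of the coloured graphs avoiding $q$, divided by the span of all null graphs.
\end{definition}

Another choice of $\eta$ multiplies all $\langle\Gamma_i\rangle_{Q,q}$ by the same factor, so it gives the same null graphs. If $q$ is divisible by the order of $\chi$, we recover $\SN(\Sigma,\Cc)$.

Charges can be moved along any $1$-chain $\gamma$ by the isomorphism
\be
\tau_\gamma:\SN(\Sigma,\Cc;\chi^q)\longrightarrow\SN(\Sigma,\Cc;\chi^{q+\partial\gamma})\ ,\qquad
\Gamma\longmapsto\chi_\Gamma(\gamma)\,\Gamma\ .
\ee
Indeed, if $\eta$ is a valid choice for $q+\partial\gamma$, then $\eta+(\gamma\cap Q)$ is one for $q$, and the rest of $\gamma$ contributes the same factor for all $\Gamma_i$. So $\tau_\gamma$ preserves null graphs in $Q$. Its inverse is $\tau_{-\gamma}$.

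\begin{lemma}\label{lem:small}
\begin{enumerate}
\item Given an open cover of $\Sigma$, every null graph is a sum of null graphs whose squares lie in members of the cover.
\item For $p\in\Sigma$ and $k\in\Zb$, the space $\SN(\Sigma,\Cc;\chi^{kp})$ is the quotient of $\SN(\Sigma-p,\Cc)$ by the relations
\be\label{eq:slide}
\Gamma_{\mathrm{left}}=\chi(X)^{-k}\,\Gamma_{\mathrm{right}}\ .
\ee
Here the two graphs differ only near $p$, where an upward edge with label $X$ passes to the left, respectively to the right, of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be a homeomorphism supported in a square $Q'$, and let $\gamma$ be a chain in $Q'$ with $\partial\gamma=h^{-1}(q)-q$. For every $\Gamma$, the difference $\Gamma-\chi_\Gamma(\gamma)h(\Gamma)$ is a null graph in $Q'$. Moreover, $h\circ\tau_\gamma$ takes null graphs in $Q$ to null graphs in $h(Q)$. Modulo null graphs in $Q'$, we can therefore replace $Q$ by $h(Q)$.

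For Part 1, shrink $Q$ into a member of the cover by an ambient isotopy, and break this isotopy into steps supported in squares which lie in members of the cover. For Part 2, note that \eqref{eq:slide} holds by definition, taking $\eta$ to be $k$ times a path from $p$ to the left. If $p\in Q$, choose $h$ supported near a path from $p$ to the outside of $Q$, so that $p\notin h(Q)$. Passing from $\Gamma$ to $\chi_\Gamma(\gamma)h(\Gamma)$ amounts to applying \eqref{eq:slide} once for each edge crossing that path.
\end{proof}

\subsubsection*{Cell decompositions}

By a cell decomposition we mean a PLCW decomposition \cite{Ki2}. Each cell is the image of a ball, its {\em model}, under a map which is injective on the interior. The boundary of the model is itself decomposed into cells, and these are mapped onto cells, injectively on their interiors. A {\em corner} of a cell is a vertex of its model.

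We orient all edges. A {\em colouring} $c$ assigns an element of $\Ic$ to each edge. Reversing an edge and dualising its colour will make no difference to any construction below.

Let $T$ be a cell decomposition of $\Sigma$. Label the edge dual to $e$ by $c(e)$, and orient it so that $e$ crosses it from left to right. For a face $f$, let $H_c(f)$ be the string-net space of its model polygon, with the boundary points given by the dual edges. This is a Hom-space of $\Cc$. We call $c$ {\em admissible} if all $H_c(f)$ are non-zero. In this case $\chi_c(e)=\chi(c(e))$ is a cellular $1$-cocycle. If $q$ is supported on vertices, drawing the dual graph defines a map
\be
\pi_T:V(T)=\bigoplus_c\bigotimes_fH_c(f)\longrightarrow\SN(\Sigma,\Cc;\chi^q)\ .
\ee
For a cellular chain $\gamma$, it intertwines multiplication by $\chi_c(\gamma)$ with $\tau_\gamma$.

Suppose that $T$ is a simplicial triangulation. For a vertex $p$, let $D$ be its closed star, $\gamma_p$ an edge from $p$ to $\partial D$, and $T_p$ the decomposition in which $D$ is a single face. Define
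\be
\ev_p:V(T)\longrightarrow V(T_p)
\ee
by multiplying with $\chi_c(\gamma_p)^{q(p)}$ and evaluating the dual graph inside $D$. The following is a version of the description of string-net spaces in \cite[Sec.\,5]{Ki1}.

\begin{lemma}\label{lem:kernel}
The map $\pi_T$ is surjective. If $T$ is simplicial, then $\ker\pi_T=\sum_p\ker\ev_p$.
\end{lemma}

\begin{proof}
Given a graph $\Gamma$, decompose the product of the strands crossing each edge of $T$ into simple objects, and evaluate in each face. This gives $\rho(\Gamma)\in V(T)$, independent of the chosen decompositions, with $\pi_T\rho(\Gamma)=\Gamma$. So $\pi_T$ is surjective. Note also that $\rho$ sends the dual graph of $v\in V(T)$ back to $v$.

The inclusion $\ker\ev_p\subset\ker\pi_T$ holds by the definition of null graphs. Conversely, let $\pi_T(v)=0$. By Lemma~\ref{lem:small}, the dual graph of $v$ is a sum of null graphs whose squares lie in open stars. Let $\sum a_i\Gamma_i$ be one of these, for the star $D$ of $p$. It is also null in a slightly shrunken copy $D'$ of $D$. The vector $\ev_p\rho(\Gamma_i)$ is obtained from $\langle\Gamma_i\rangle_{D',q}$ by a linear map independent of $i$. Hence $\rho(\sum a_i\Gamma_i)\in\ker\ev_p$, and summing gives $v\in\sum_p\ker\ev_p$.
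\end{proof}

\section{String-nets and $r$-spin structures}\label{sec:spin}

For a surface $S$ let $US$ be the circle bundle of tangent directions. The set $\R^r(S)$ of isomorphism classes of $r$-spin structures is the set of classes in $H^1(US;\Zb_r)$ with value $1$ on the anti-clockwise fibre. If it is non-empty, it is a torsor over $H^1(S;\Zb_r)$. We write $\VR^r(S)$ for its linear span.

Let $\Sigma$ be closed and connected of genus $g$, and let $p\in\Sigma$. Then $\R^r(\Sigma-p)$ is a torsor over $H^1(\Sigma-p;\Zb_r)=H^1(\Sigma;\Zb_r)$. Let $\ell$ be the loop in $U(\Sigma-p)$ which runs anti-clockwise around $p$, with constant direction in a chart at $p$. A vector field whose only zero is $p$ has index $2-2g$ there, and so
\be\label{eq:PH}
s(\ell)=2g-2\qquad\text{for all }s\in\R^r(\Sigma-p)\ .
\ee
In particular, $\R^r(\Sigma-p)=\R^r(\Sigma)$ if $r$ divides $2g-2$.

Let $\chi^r=1$. Weighting each edge $e$ of a graph by $\chi(X_e)$ defines a class $[\Gamma]\in H_1(\Sigma;\mu_r)$. All terms of a null graph have the same class. Hence $a\in H^1(\Sigma;\Zb_r)$ acts on $\SN(\Sigma,\Cc;\chi^q)$ by
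\be
a\cdot\Gamma=\langle a,[\Gamma]\rangle^{-1}\,\Gamma\ .
\ee

For a graph in $\Sigma-p$, this class has a lift to $U(\Sigma-p)$. Lift each edge by its tangent direction. An outgoing edge starts in the upward direction of its coupon. An incoming edge ends in the downward direction, and we continue its lift by the half turn through the direction pointing left. With weights $\chi(X_e)$, these paths form a cycle $\vec\Gamma$ with coefficients in $\mu_r$. Define
\be
\Phi_s(\Gamma)=\langle s,\vec\Gamma\rangle^{-1}\,\Gamma\qquad\text{for }s\in\R^r(\Sigma-p)\ .
\ee
Note that $\Cc$ and $\Cc^\chi$ have the same coloured graphs and differ only in their relations.

\begin{theorem}\label{thm:spin}
The map $v\mapsto\sum_s\Phi_s(v)\otimes s$ is an isomorphism
\be\label{eq:spin}
\SN(\Sigma,\Cc^\chi)\longrightarrow
\Big(\SN(\Sigma,\Cc;\chi^{(2g-2)p})\otimes\VR^r(\Sigma-p)\Big)^{H^1(\Sigma;\Zb_r)} .
\ee
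It commutes with all diffeomorphisms fixing $p$. Their action on the right hand side therefore factors through $\MCG(\Sigma)$, and \eqref{eq:spin} is an isomorphism of $\MCG(\Sigma)$-representations.
\end{theorem}

\begin{proof}
Let $Q\subset\Sigma-p$ be a square. There is only one $r$-spin structure on $Q$. We can therefore represent $s$ by a cocycle which on $UQ$ counts signed passages through the direction pointing to the right. The half turns at the coupons avoid this direction. So the part of $\vec\Gamma$ over $Q$ contributes exactly the factor \eqref{eq:change} to $\langle s,\vec\Gamma\rangle^{-1}$. For graphs $\Gamma_i$ which agree outside the interior of $Q$, we get
\be
\langle s,\vec\Gamma_i\rangle^{-1}\,\langle\Gamma_i\rangle^{\Cc}_Q=w\,\langle\Gamma_i\rangle^{\Cc^\chi}_Q\ ,
\ee
where $w\neq0$ is independent of $i$. Thus $\Phi_s$ is an isomorphism $\SN(\Sigma-p,\Cc^\chi)\to\SN(\Sigma-p,\Cc)$.

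For the two graphs in \eqref{eq:slide}, the difference $\vec\Gamma_{\mathrm{right}}-\vec\Gamma_{\mathrm{left}}$ is homologous to $\ell$ with weight $\chi(X)$. By \eqref{eq:PH},
\be
\Phi_s(\Gamma_{\mathrm{left}}-\Gamma_{\mathrm{right}})
=\langle s,\vec\Gamma_{\mathrm{left}}\rangle^{-1}\big(\Gamma_{\mathrm{left}}-\chi(X)^{2-2g}\,\Gamma_{\mathrm{right}}\big)\ .
\ee
So $\Phi_s$ turns the relations \eqref{eq:slide} for $k=0$ into those for $k=2g-2$. By Lemma~\ref{lem:small} it descends to an isomorphism
\be
\Phi_s:\SN(\Sigma,\Cc^\chi)\longrightarrow\SN(\Sigma,\Cc;\chi^{(2g-2)p})\ .
\ee

Since $\vec\Gamma$ projects to $[\Gamma]$, we have $\Phi_{s+a}=a\cdot\Phi_s$. Hence $\sum_s\Phi_s(v)\otimes s$ is invariant. The action on $\R^r(\Sigma-p)$ is free and transitive, so an invariant vector is determined by its coefficient at a single $s$. This shows that \eqref{eq:spin} is bijective. Finally, the lift $\vec\Gamma$ is natural, so $\phi\circ\Phi_s=\Phi_{\phi(s)}\circ\phi$ for each diffeomorphism $\phi$ fixing $p$. Every mapping class has such a representative.
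\end{proof}

If $\Cc$ admits a spherical structure, the theorem expresses $\SN(\Sigma,\Cc)$ through that structure. In general we pass to a two-fold cover, in the manner of \cite[Rem.\,3.1]{ENO}. Let $n$ be the order of $\lambda$ and put $r=2n$. Give $\mu_r$-graded vector spaces their standard pivotal structure, and let
\be
\hat\Cc\subset\Cc\boxtimes\Vect_{\mu_r}
\ee
be the pivotal fusion subcategory with simple objects $(X,u)$, where $u^2\lambda(X)=1$. It has the character $\chi(X,u)=u$. The category $\Sc=\hat\Cc^{\chi^{-1}}$ has slope $\lambda\chi^2=1$, so it is spherical.

\begin{corollary}\label{cor:spherical}
For every pivotal fusion category $\Cc$, the group $H_1(\Sigma;\mu_2)$ acts on
\be\label{eq:cover}
\Big(\SN(\Sigma,\Sc;\chi^{(2g-2)p})\otimes\VR^{r}(\Sigma-p)\Big)^{H^1(\Sigma;\Zb_r)} ,
\ee
and its invariants are isomorphic to $\SN(\Sigma,\Cc)$ as a representation of $\MCG(\Sigma)$.
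\end{corollary}

\begin{proof}
By Theorem~\ref{thm:spin}, the space \eqref{eq:cover} is $\SN(\Sigma,\hat\Cc)$. Grade $\SN(\Sigma,\Cc)$ by the homology classes of graphs with respect to $\lambda$, and $\SN(\Sigma,\hat\Cc)$ by those with respect to $\chi$. Forgetting the labels $u$ in each degree gives an equivariant map
\be\label{eq:forget}
\SN(\Sigma,\hat\Cc)\longrightarrow\bigoplus_{h\in H_1(\Sigma;\mu_r)}\SN(\Sigma,\Cc)_{h^{-2}}\ .
\ee
Since $H_1(\Sigma;\Zb)$ is free, the $h$ with a given value of $h^{-2}\in H_1(\Sigma;\mu_n)$ form a torsor over $H_1(\Sigma;\mu_2)$. This group acts on the right hand side by permuting equal summands, with invariants $\SN(\Sigma,\Cc)$. It remains to show that \eqref{eq:forget} is bijective.

We use Lemma~\ref{lem:kernel}. The space $V(T)$ for $\hat\Cc$ contains one copy of $\bigotimes_fH_c(f)$ for each cocycle $u$ with $u^2\lambda_c=1$. Given $c$ and the values of $u$ away from the edges at a vertex $x$, there are exactly two ways to complete $u$, and they differ by the sign on all edges at $x$. So the kernel of $\ev_x$ for $\hat\Cc$ is spanned by two kinds of vectors: differences of the two completions, and lifts of vectors in the kernel for $\Cc$, with $u$ fixed away from $x$. Dividing by the first kind leaves one copy for each cohomology class $[u]$, because $H^1(\Sigma;\mu_2)\to H^1(\Sigma;\mu_r)$ is injective. The second kind then imposes the relations of $\SN(\Sigma,\Cc)$ for each $[u]$ separately. As $[u]$ is Poincar\'e dual to $h$, this proves the claim.
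\end{proof}

\section{Example: representations of a finite group}\label{sec:RepG}

Let $G$ be a finite group, and let $\Rep(G)$ carry its standard spherical structure. For a central element $z$ of order $r$, let $\chi(X)$ be the scalar by which $z^{-1}$ acts on the simple representation $X$. All characters of $\Rep(G)$ are of this form.

\begin{proposition}\label{prop:RepG}
$\SN(\Sigma,\Rep(G)^\chi)$ is the permutation representation of $\MCG(\Sigma)$ on the isomorphism classes of principal $G$-bundles over $U\Sigma$ with holonomy $z$ around the fibres.
\end{proposition}

\begin{proof}
A coloured graph defines a function of $G$-bundles $P$ on $\Sigma-p$, by contracting its vertex labels using parallel transport. By \cite[Thm.\,4.1]{Ru}, $\SN(\Sigma-p,\Rep(G))$ is the space of invariants in $(\bigoplus_{X,Y\in\Ic}X^\vee\otimes Y^\vee\otimes X\otimes Y)^{\otimes g}$. The Peter-Weyl theorem thus identifies it with all functions on the finite set of isomorphism classes of such $P$.

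The relations \eqref{eq:slide} for $k=2g-2$ span an ideal, since one can superimpose further graphs using the symmetric braiding. Let $m$ be the anti-clockwise holonomy of $P$ around $p$. All relations vanish at $P$ if $m=z^{2-2g}$. Conversely, if they vanish, then applying them to small loops gives $\tr_X(m)=\tr_X(z^{2-2g})$ for all $X$, and so $m=z^{2-2g}$. The charged string-net space therefore consists of the functions on bundles with this holonomy.

By Theorem~\ref{thm:spin}, $\SN(\Sigma,\Rep(G)^\chi)$ is the space of functions $F(P,s)$ with $F(P,s+a)=F(Pz^a,s)$ for all $a\in H^1(\Sigma;\Zb_r)$. These are the functions of the bundle $Pz^s$ on $U(\Sigma-p)$, whose holonomy along a loop $\gamma$ is that of $P$ times $z^{s(\gamma)}$. For fixed $s$, every bundle with fibre holonomy $z$ arises from a unique $P$. It extends to $U\Sigma$ iff its holonomy along $\ell$ is trivial, and by \eqref{eq:PH} this is the condition $m=z^{2-2g}$.
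\end{proof}

For $G=\Zb_r$ and $z$ its standard generator, $\Rep(G)^\chi$ is the category $\Cc_r$ and the bundles are the $r$-spin structures. We recover \cite[Thm.\,6.1]{Ru}, including the vanishing when $r$ does not divide $2g-2$.

\section{State-sum construction}\label{sec:statesum}

From now on all charges refer to the slope, and we abbreviate $\SN(\Sigma,q)=\SN(\Sigma,\Cc;\lambda^q)$.

\subsubsection*{Euler structures}

We adapt the combinatorial definition in \cite{Tu1} to charged boundaries. Let $M$ be a compact three-manifold with $\partial M=\overline{\Sigma}_-\sqcup\Sigma_+$, and let $q_\pm$ be $0$-chains on $\Sigma_\pm$. For a cell decomposition $K$ of $M$, write $T_\pm$ for its restriction to $\Sigma_\pm$ and $K^\circ$ for the set of cells not contained in $\Sigma_-$. Pick a point $x_\sigma$ in each open cell $\sigma\in K^\circ$. An {\em Euler chain} is a singular $1$-chain $\xi$ with
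\be
\partial\xi=\sum_{\sigma\in K^\circ}(-1)^{\dim\sigma}x_\sigma+q_+-q_-\ .
\ee

Let $K'$ be a subdivision of $K$, or $K$ itself with other points. For $\sigma'\in K'^\circ$ choose a path $[x_\sigma,x_{\sigma'}]$ in the open cell $\sigma$ of $K$ which contains $x_{\sigma'}$. Then
\be
\xi'=\xi+\sum_{\sigma'\in K'^\circ}(-1)^{\dim\sigma'}[x_\sigma,x_{\sigma'}]
\ee
is an Euler chain for $K'$, as the signs of the cells inside $\sigma$ add up to $(-1)^{\dim\sigma}$. Open cells are contractible, so modulo boundaries these identifications are well defined and transitive. Any two decompositions have a common subdivision. The classes of Euler chains modulo boundaries thus form a set independent of $K$, whose elements are the {\em Euler structures}. If this set is non-empty, it is a torsor over $H_1(M;\Zb)$. For connected $M$, it is non-empty iff the total charge plus half the Euler characteristic is the same for $\Sigma_-$ and $\Sigma_+$.

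The category $\Bord$ has the pairs $(\Sigma,q)$ as objects. Its morphisms are pairs $(M,\xi)$ up to homeomorphism relative to the boundary. Under gluing and disjoint union, Euler chains are added.

The cylinder $\Sigma\times[0,1]$ has a {\em vertical} Euler structure. In a product decomposition, choose the points of $\sigma\times(0,1)$ and $\sigma\times\{1\}$ above one another, join them by vertical segments with the appropriate signs, and add $q\times[0,1]$. Among the Euler chains for such points, this class is characterised by projecting to a null-homologous cycle in $\Sigma$. This property is preserved under subdivision of $\Sigma$. Gluing the cylinder to a bordism amounts to subdividing a product collar, which involves only vertical paths. So the vertical cylinder is the identity of $(\Sigma,q)$. Changing its outgoing parametrisation by a homeomorphism $\phi$ gives the {\em mapping cylinder} of $\phi$.

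\begin{theorem}\label{thm:tqft}
The state sum \eqref{eq:statesum} below defines a symmetric monoidal functor $Z_\Cc:\Bord\to\Vect$ with $Z_\Cc(\Sigma,q)=\SN(\Sigma,q)$. It sends the mapping cylinder of $\phi$ to the map $\Gamma\mapsto\phi(\Gamma)$.
\end{theorem}

The rest of this section contains the construction and the proof.

\subsubsection*{The state sum}

Assume first that $q_\pm$ are supported on vertices of $K$. Let $c$ be a colouring of $K$ which is admissible on all faces, so that $\lambda_c$ is a cocycle on $M$. We assign a weight to each cell with a chosen corner $x$.
\begin{itemize}
\item A vertex has weight $\Dim(\Cc)^{-1}$.
\item An edge $e$ has weight $d_x(e)=\dim_r(c(e))$ if $x$ is its initial corner, and $d_x(e)=\dim_l(c(e))$ if $x$ is its final corner.
\item For a face $f$, the two oppositely oriented copies of its model form a sphere. Evaluation $\langle-\rangle_x$ on this sphere is a pairing $H_c(f)\otimes H_c(\bar f)\to\Bbbk$. It is non-degenerate, being the composition pairing of $\Cc(\one,W)$ and $\Cc(W,\one)$ for the product $W$ of the boundary labels. The weight of $f$ is the dual copairing $\omega_{f,x}\in H_c(f)\otimes H_c(\bar f)$.
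\item For a $3$-cell $t$, give the boundary sphere of its model the opposite of the boundary orientation. The weight is the functional $\langle t\rangle_x:\bigotimes_fH_c(f)\to\Bbbk$ which evaluates the dual graph on this sphere by $\langle-\rangle_x$.
\end{itemize}
Choose a corner $b(\sigma)$ for each $\sigma\in K^\circ$. Extend $\xi$ by paths from $x_\sigma$ to $b(\sigma)$ in the models, with signs $(-1)^{\dim\sigma}$. The result has its boundary on vertices, so it is homologous to a cellular chain $\xi_b$. Let $N$ be the number of vertices in $K^\circ$. Define $Z_K(\xi):V(T_-)\to V(T_+)$ by
\be\label{eq:statesum}
Z_K(\xi)(v)=\sum_c\frac{\lambda_c(\xi_b)}{\Dim(\Cc)^{N}}\prod_{e\in K^\circ}d_{b(e)}(e)\cdot
\Big(\bigotimes_t\langle t\rangle_{b(t)}\Big)\Big(v_c\otimes\bigotimes_{f\in K^\circ}\omega_{f,b(f)}\Big)\ .
\ee
Here $c$ runs over admissible colourings, and $v_c$ is the component of $v$ for the restriction of $c$ to $T_-$. All tensor factors are contracted, apart from one factor $H_c(f)$ for each face of $T_+$. If $\lambda=1$, this is the Turaev-Viro state sum of \cite{BK}, with the weights of boundary cells assigned to the outgoing side.

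\begin{lemma}
$Z_K(\xi)$ does not depend on the choice of corners.
\end{lemma}

\begin{proof}
Move $b(\sigma)$ along an edge path $\gamma$ in the model of $\sigma$. The weight of an edge is multiplied by $\lambda_c(\gamma)$, by the definition of $\lambda$. By Lemma~\ref{lem:sphere}, so are the weight of a $3$-cell and the pairing of a face. The copairing is thus divided by $\lambda_c(\gamma)$. At the same time $\xi_b$ changes by $(-1)^{\dim\sigma}\gamma$, which cancels the factor in each case.
\end{proof}

It is immediate from \eqref{eq:statesum} that gluing along a common decomposition gives the composition of state sums, and that disjoint unions give tensor products.

An {\em elementary subdivision} divides one $k$-cell into two by a new $(k-1)$-cell, which spans an equator made of cells in the boundary of the model. The converse operation is called erasing the $(k-1)$-cell. By \cite[Thm.\,8.1]{Ki2}, any two cell decompositions of a compact polyhedron are related by finitely many such operations.

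\begin{lemma}\label{lem:moves}
Let $K'$ be an elementary subdivision of $K$, with $q_\pm$ supported on vertices of $K$. There are surjections $m_\pm:V(T'_\pm)\to V(T_\pm)$ such that
\be
\pi_{T_\pm}\circ m_\pm=\pi_{T'_\pm}\ ,\qquad m_+\circ Z_{K'}(\xi)=Z_K(\xi)\circ m_-\ .
\ee
If $T'_\pm=T_\pm$, then $m_\pm$ is the identity.
\end{lemma}

This is proved in Appendix~\ref{app:moves}. The maps $m_\pm$ merge the dual graph across the divided cell.

\begin{proof}[Proof of Theorem~\ref{thm:tqft}]
Call $K$ {\em good} if there is a linear map $Z_\Cc(M,\xi):\SN(\Sigma_-,q_-)\to\SN(\Sigma_+,q_+)$ with
\be\label{eq:descend}
Z_\Cc(M,\xi)\circ\pi_{T_-}=\pi_{T_+}\circ Z_K(\xi)\ .
\ee
This map is unique, since $\pi_{T_-}$ is surjective. If the charges do not lie on vertices, move them there along chains $\gamma_\pm$ in $\Sigma_\pm$, apply the definition to $\xi+\gamma_+-\gamma_-$, and put
\be
Z_\Cc(M,\xi)=\tau_{\gamma_+}^{-1}\circ Z_\Cc(M,\xi+\gamma_+-\gamma_-)\circ\tau_{\gamma_-}\ .
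\ee
Up to boundaries, two choices of $\gamma_\pm$ differ by cellular chains. Their effect on $\lambda_c(\xi_b)$ cancels their effect on $\tau_{\gamma_\pm}$, so the choice is irrelevant.

By Lemma~\ref{lem:moves}, an elementary subdivision of $K$ is good iff $K$ is, and both then give the same map. So if one decomposition of $M$ is good, all are, and $Z_\Cc(M,\xi)$ is well defined. Compatibility with gluing and disjoint union then follows from \eqref{eq:descend}. It remains to find a good decomposition and to evaluate the cylinder.

\medskip\noindent
{\em A good decomposition.} Let $T=T_-$ be simplicial, and let $K$ be the product $T\times[0,1]$ on a collar of $\Sigma_-$. By Lemma~\ref{lem:kernel}, it suffices to show that $Z_K(\xi)$ vanishes on $\ker\ev_p$ for each vertex $p$ of $T$.

Let $D$ be the star of $p$. Erase all but two of the vertical faces at $p\times[0,1]$, then this vertical edge, and then the remaining face. Now $D\times[0,1]$ is a single cell $t$, and the state sum has not changed, by Lemma~\ref{lem:moves}. Choose $b(t)\neq p$. The coefficient of $p$ in $\partial\xi_b$ is then $-q_-(p)$, and all edges at $p$ lie in $D$. After adding boundaries of triangles in $D$, we may assume that $\xi_b-q_-(p)\gamma_p$ contains no edge at $p$. The colours and vectors inside $D$ now enter \eqref{eq:statesum} only through $\lambda_c(\gamma_p)^{q_-(p)}$ and through the evaluation of the dual graph in $D$, as part of $\langle t\rangle_{b(t)}$. So $Z_K(\xi)$ factors through $\ev_p$.

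\medskip\noindent
{\em The cylinder.} Let $T$ be simplicial, with vertices $p_1,\dots,p_k$ containing the support of $q$. Let $h_i:\Sigma\to[0,1]$ be linear on simplices, with $h_i(p_j)=1$ for $j\le i$ and $h_i(p_j)=0$ otherwise. The region between the graphs of $h_{i-1}$ and $h_i$ over the star of $p_i$ is a ball $L_i$, bounded by two copies of that star. We build a decomposition $K$ of $\Sigma\times[0,1]$ in $k$ steps. Step $i$ adds $L_i$ as a single $3$-cell, together with the simplices in the interior of its upper boundary.

Cutting the $L_i$ along the prisms over the simplices of $T$ gives a common subdivision of $K$ and the product decomposition. Over an open simplex of $T$, each of its vertices $p_i$ contributes two cells of consecutive dimensions. Both lie in $L_i$, and the vertical Euler chain joins them. The segment $p_i\times[0,1]$ lies in $L_i$ as well. Hence the vertical Euler chain of $K$ is a sum $\sum_i\xi_i$, where $\xi_i$ is a chain in $L_i$ which accounts for the cells added in step $i$ and for the charge at $p_i$. As $L_i$ is a ball, the class of $\xi_i$ is determined by its boundary. Accordingly,
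\be
Z_K=P_k\circ\dots\circ P_1\ ,
\ee
where $P_i:V(T)\to V(T)$ is the state sum for the cells of step $i$ and the chain $\xi_i$.

Write $p=p_i$, and let $x$ be the end point of $\gamma_p$. We claim that $\ev_p\circ P_i=\ev_p$. The scalar factor in $\ev_p$ moves the outgoing charge to $x$. The rest of $\ev_p$ is the composite of the maps $m_+$ which turn the upper star into a single face $F$: erase all but two edges at its centre, then the centre, and then the last edge. The computations in Appendix~\ref{app:moves} are local and apply to the upper boundary of $L_i$. They show that $\ev_p\circ P_i$ is the state sum for the two cells $L_i$ and $F$.

Choose the corner $x$ for both cells. The Euler chain becomes $q(p)\gamma_p$ in the lower star. The functional $\langle L_i\rangle_x$ evaluates the graph in the lower star to an element of $H_c(F)$ and pairs it with $H_c(\bar F)$. Contraction with the dual copairing $\omega_{F,x}$ returns this element. Together with the factor $\lambda_c(\gamma_p)^{q(p)}$, this is $\ev_p$, as claimed.

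By Lemma~\ref{lem:kernel}, $\pi_T\circ P_i=\pi_T$ for all $i$. So the vertical cylinder acts as the identity. Changing its outgoing parametrisation by $\phi$ transports the dual graph by $\phi$, which proves the statement about mapping cylinders.
\end{proof}

\section{Application: closed three-manifolds}\label{sec:closed}

Let $\phi$ be a homeomorphism of $\Sigma$ preserving $q$. Identifying the ends of its mapping cylinder gives the mapping torus $M_\phi$ with an Euler structure $\xi_\phi$.

\begin{corollary}\label{cor:trace}
The trace of $\phi$ on $\SN(\Sigma,q)$ is $Z_\Cc(M_\phi,\xi_\phi)$.
\end{corollary}

\begin{proof}
Decompose the mapping cylinder with the same triangulation $T$ at both ends and with a product collar at the incoming end. By \eqref{eq:statesum}, $Z_\Cc(M_\phi,\xi_\phi)$ is the trace of $Z_K$ on $V(T)$. By the proof of Theorem~\ref{thm:tqft}, $Z_K$ vanishes on $\ker\pi_T$ and induces $\phi$ on the quotient.
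\end{proof}

In particular, the character of $\SN(\Sigma,\Cc)$ at $\phi$ depends only on the $\mathrm{Spin}^c$-manifold $(M_\phi,\xi_\phi)$, and not on its fibration. The dependence on the Euler structure measures the failure of sphericality:

\begin{proposition}\label{prop:sharp}
The order of $\lambda$ is the smallest $n>0$ such that $Z_\Cc(M,\xi+nh)=Z_\Cc(M,\xi)$ for all closed $(M,\xi)$ and all $h\in H_1(M;\Zb)$.
\end{proposition}

\begin{proof}
By \eqref{eq:statesum}, the equality holds if $\lambda^n=1$. For the converse, identify $\SN(S^2-p,\Cc)$ with $\Bbbk$ by $\langle-\rangle_p$. Lemma~\ref{lem:sphere} gives $\langle\Gamma_{\mathrm{left}}\rangle_p=\lambda(X)\langle\Gamma_{\mathrm{right}}\rangle_p$, and for a single loop both sides are non-zero. Comparing with \eqref{eq:slide} and using Corollary~\ref{cor:trace}, we find
\be
Z_\Cc\big(S^2\times S^1,\xi_0+k[p\times S^1]\big)=\dim\SN(S^2,kp)=
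\begin{cases}1&;~\lambda^{k+1}=1\\0&;~\text{else}\end{cases}
\ee
where $\xi_0$ comes from the uncharged vertical cylinder. The period of this function of $k$ is the order of $\lambda$.
\end{proof}

Finally, we give the three-dimensional counterpart of Theorem~\ref{thm:spin}. Let $M$ be closed, and let $K$ be the barycentric subdivision of a triangulation $K_0$. Order the vertices of each simplex of $K$ by the dimensions of the corresponding simplices of $K_0$. Write $\xi_{\min}$ and $\xi_{\max}$ for the chain $\xi_b$ when all corners are chosen minimal, respectively maximal. Up to boundaries,
\be
\xi_{\max}-\xi_{\min}=\kappa:=\sum_{\sigma\in K}(-1)^{\dim\sigma}[\min\sigma,\max\sigma]\ .
\ee
The open simplices with a given maximal vertex fill an open simplex of $K_0$. Those with a given minimal vertex fill an open dual cell. The dimensions of a simplex and its dual cell add up to three, and so $\partial\xi_{\min}=-\partial\xi_{\max}$. The class
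\be
c_1(\xi)=[\xi_{\min}+\xi_{\max}]\in H_1(M;\Zb)
\ee
is Turaev's characteristic class of $\xi$. Up to a sign convention, it is Poincar\'e dual to the Euler class of the plane field normal to a vector field representing $\xi$, see \cite{Tu1} and \cite[Sec.\,5]{FT}.

For a character with $\chi^r=1$ and $a\in H^1(M;\mu_r)$, let $Z_\Cc(M,\xi;a)$ be the part of the sum $Z_K(\xi)$ over the colourings with $[\chi_c]=a$.

\begin{proposition}\label{prop:twist3d}
$\displaystyle Z_{\Cc^\chi}(M,\xi)=\sum_{a\in H^1(M;\mu_r)}\langle a,c_1(\xi)\rangle^{-1}\,Z_\Cc(M,\xi;a)$.
\end{proposition}

\begin{proof}
Orient all edges in increasing order and choose minimal corners. The two spaces of a triangle $012$ are $\Cc(c_{02},c_{01}\otimes c_{12})$ and $\Cc(c_{01}\otimes c_{12},c_{02})$. Their pairing is $\tr_r$ of the composite endomorphism of $c_{02}$. The weight of a tetrahedron $0123$ is $\tr_r$ of a composite
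\[
c_{03}\to c_{01}\otimes c_{13}\to c_{01}\otimes c_{12}\otimes c_{23}\to c_{02}\otimes c_{23}\to c_{03}\ ,
\]
or of a composite in the opposite direction. The pivotal structure enters only through these traces. Passing to $\Cc^\chi$ therefore multiplies the weights of an edge, a triangle and a tetrahedron by $\chi(c_{01})$, $\chi(c_{02})^{-1}$ and $\chi(c_{03})$, respectively. The product of all these factors is $\chi_c(-\kappa)$. The change of slope contributes $\chi_c(-2\xi_{\min})$. Altogether we get $\chi_c(\xi_{\min}+\xi_{\max})^{-1}$.
\end{proof}

\begin{corollary}\label{cor:Cr}
For closed connected $M$ we have
\be
Z_{\Cc_r}(M,\xi)=\begin{cases}|H^1(M;\Zb_r)|/r&;~c_1(\xi)\text{ divisible by }r\\0&;~\text{else}\end{cases}
\ee
\end{corollary}

\begin{proof}
Apply the proposition to $\Zb_r$-graded vector spaces with their standard pivotal structure and a faithful character. Admissible colourings are cocycles, and each contributes $r^{-N}$. Every cohomology class contains $r^{N-1}$ cocycles, so $Z_\Cc(M,\xi;a)=1/r$. Now sum over $a\in\mathrm{Hom}(H_1(M;\Zb),\mu_r)$.
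\end{proof}

By the Gysin sequence, $r\cdot Z_{\Cc_r}(M,\xi)$ is thus the number of $r$-spin structures on the normal plane field. For $M=\Sigma\times S^1$ we get back the dimension formula of \cite[Prop.\,1.3]{Ru}.

\begin{remark}
For spherical $\Cc$, the numbers $Z_\Cc(M,\xi;a)$ do not involve $\xi$ and are, up to normalisation, the graded Turaev-Viro invariants of \cite{TVi}. So if a fusion category admits a spherical structure, Proposition~\ref{prop:twist3d} computes the closed invariants for all of its pivotal structures from known ones. I do not know of a pivotal fusion category without a spherical structure. Theorems~\ref{thm:spin} and~\ref{thm:tqft} and Corollary~\ref{cor:spherical} hold whether or not such a structure exists.
\end{remark}

\appendix

\section{Appendix: Proof of Lemma~\ref{lem:moves}}\label{app:moves}

Let $\sigma$ be the cell which is divided. We keep the corners of all other cells. If $\sigma\subset\Sigma_-$, the Euler chain is unaffected. Otherwise we will choose the corners of the three new cells so that their signed sum, taken in the model of $\sigma$, equals $(-1)^{\dim\sigma}b(\sigma)$. The chains $\xi_b$ for $K$ and $K'$ then differ by the image of a cycle in a ball. In both cases we may use the same cellular chain of $K$ in the two state sums.

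\subsubsection*{Dividing a $3$-cell}

Let the new face $f$ divide $t$ into $t_1$ and $t_2$. Choose one corner $x$ on the equator for all four cells. Let $W$ be the product of the labels along the equator, starting from $x$. The two hemispheres evaluate to morphisms $u:\one\to W$ and $w:W\to\one$, and $\langle t\rangle_x=w\circ u$. We have $\omega_{f,x}=\sum_\alpha\alpha\otimes\bar\alpha$, where $\{\alpha\}$ is a basis of $\Cc(\one,W)$ and $\{\bar\alpha\}$ is dual to it under composition. The contraction of $\langle t_1\rangle_x\otimes\langle t_2\rangle_x$ with $\omega_{f,x}$ is
\be
\sum_\alpha(w\circ\alpha)(\bar\alpha\circ u)=w\circ u\ .
\ee
If $\Cc(\one,W)=0$, both sides vanish. Hence $Z_{K'}=Z_K$.

\subsubsection*{Dividing a face}

Let the new edge $e$ run from the corner $x$ to the corner $y$ and divide $f$ into $f_1$ and $f_2$. Choose $x$ for all four cells. Let $A$ and $B$ be the products of the labels along the two boundary paths from $x$ to $y$, and let $U$ be the colour of $e$. Drawing $x$ on the left and $y$ on the right identifies
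\be
H_c(f)=\Cc(A,B)\ ,\qquad H_c(f_1)=\Cc(A,U)\ ,\qquad H_c(f_2)=\Cc(U,B)\ .
\ee
For the opposite orientations, source and target are exchanged. All three pairings are given by $\tr_r$ of the composite. By semisimplicity, composition is an isomorphism
\be
m:\bigoplus_{U\in\Ic}\Cc(A,U)\otimes\Cc(U,B)\longrightarrow\Cc(A,B)\ ,
\ee
and there is a corresponding isomorphism $\bar m$ for $\bar f$. Summands with different $U$ are orthogonal. For $\varphi_i\in H_c(f_i)$ and $\psi_i\in H_c(\bar f_i)$ with the same $U$, the morphisms $\varphi_1\psi_1$ and $\psi_2\varphi_2$ are multiples of $\id_U$. Therefore
\be
\tr_r(\psi_1\psi_2\varphi_2\varphi_1)=\frac{\tr_r(\psi_1\varphi_1)\,\tr_r(\psi_2\varphi_2)}{\dim_r(U)}\ .
\ee
For the copairings this says
\be\label{eq:face}
\omega_{f,x}=\sum_{U\in\Ic}\dim_r(U)\,(m\otimes\bar m)(\omega_{f_1,x}\otimes\omega_{f_2,x})\ ,
\ee
and $\dim_r(U)$ is the weight $d_x(e)$ of the new edge. The adjacent $3$-cells see the vectors on $f_1$ and $f_2$ only through $m$ or $\bar m$.

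If $f$ is an interior face, \eqref{eq:face} gives $Z_{K'}=Z_K$. If $f\subset\Sigma_\pm$, let $m_\pm$ act by $m$ on $f_1$ and $f_2$, so that $\pi_{T_\pm}m_\pm=\pi_{T'_\pm}$. For $f\subset\Sigma_+$, equation \eqref{eq:face} gives $m_+Z_{K'}=Z_K$. For $f\subset\Sigma_-$, the new cells carry no weights, and so $Z_{K'}=Z_Km_-$.

\subsubsection*{Dividing an edge}

Let the new vertex $z$ divide the edge $e$ from $x$ to $y$ into $e_1$ from $x$ to $z$ and $e_2$ from $z$ to $y$. Choose the corner $x$ for $e$ and $e_1$, and the corner $z$ for $e_2$ and $z$. Fix colours $X$ of $e_1$ and $Y$ of $e_2$, and a decomposition $X\otimes Y=\bigoplus_iU_i$ into simple objects. As $\lambda(X)\lambda(Y)=\lambda(U_i)$, the factor $\lambda_c(\xi_b)$ is the same as for the colouring of $K$ with $c(e)=U_i$.

No face or $3$-cell has $z$ as its chosen corner. In every evaluation, the strands $X$ and $Y$ may therefore be treated as a single strand $X\otimes Y$. The space of each face splits into summands, with one index $i$ for every side lying over $e$. The copairing of a face matches the indices on its two oriented copies. The evaluation of a $3$-cell vanishes unless the two indices meeting at each edge over $e$ agree. The link of $e$ is a circle or an interval, and in particular connected, so all indices must agree. The contraction for $K'$ is thus the sum over $i$ of the contractions for $K$ with $c(e)=U_i$.

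If $e\subset\Sigma_\pm$, then $e$ occurs twice as a side of a face of $T_\pm$. Let $m_\pm$ project onto the components where these two indices agree, and send the component $(i,i)$ identically to the summand of $V(T_\pm)$ with $c(e)=U_i$. Inserting the decomposition of $\id_{X\otimes Y}$ into the dual graph shows $\pi_{T_\pm}m_\pm=\pi_{T'_\pm}$, as there is no charge at $z$. Taking $Y=\one$ shows that $m_\pm$ is surjective.

For $e\subset\Sigma_-$ the new cells carry no weights, and we get $Z_{K'}=Z_Km_-$. In the other cases, write $N_{XY}^{~U}$ for the multiplicity of $U$ in $X\otimes Y$. The total weight of the terms with $U_i=U$ is
\be
\sum_{X,Y\in\Ic}\frac{N_{XY}^{~U}\dim_r(X)\dim_r(Y)}{\Dim(\Cc)}
=\sum_{X\in\Ic}\frac{\dim_r(X)\dim_r(X^\vee\otimes U)}{\Dim(\Cc)}
=\dim_r(U)\ ,
\ee
which is $d_x(e)$. Hence $Z_{K'}=Z_K$ for an interior edge, and $m_+Z_{K'}=Z_K$ for $e\subset\Sigma_+$. \qed

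\end{document}
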